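\documentclass[a4paper,12pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\newtheorem{notn}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\dd}{{\mathrm d}}
\newcommand{\pa}{\partial}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\U}{{\mathrm U}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\WW}{{\mathcal W}}
\newcommand{\OO}{{\mathcal O}}
\renewcommand{\phi}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\si}{\sigma}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\diag}{diag}

\begin{document}

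\title[Harmonic maps as limits of explicit ones]{All harmonic maps from simply connected surfaces to the unitary group, as limits of explicit ones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ferreira, Sim\~oes and Wood expressed every harmonic map of finite uniton number from a Riemann surface to $\U(n)$ through freely chosen meromorphic functions. We extend their formula to complex manifolds of any dimension, and we remove the finiteness hypothesis by finding all its limits. A map into $\U(n)$ is a $C^1$ limit of the first $n$ columns of maps given by the formula if and only if it is pluriharmonic and has a single-valued extended solution. In particular, every harmonic map of the disc or plane is such a limit of harmonic $2$-spheres. For every limit of infinite uniton number, the least error attainable with $r$ unitons is $r^{-r/(2\si)}$, up to a factor exponential in $r$, where $\si\in(0,1]$ is a rational invariant of the map. We write down data which attain this error.
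\end{abstract}

\maketitle

\section*{Introduction}

By a theorem of K.~Uhlenbeck \cite{Uhl}, a harmonic $2$-sphere in $\U(n)$ is a product of finitely many unitons. G.~Segal \cite{Seg} translated this into the geometry of a Grassmannian, and F.~E.~Burstall and M.~A.~Guest \cite{BuGu} produced the maps by successive integrations. Formulae for the unitons which need no integration were found by B.~Dai and C.-L.~Terng \cite{DaTe} and by M.~J.~Ferreira, B.~A.~Sim\~oes and J.~C.~Wood \cite[Theorem 1.1]{FSW}. Later work has varied the factorization and the target group \cite{SvWo,FSW2,Ol}.

These formulae concern maps \emph{of finite uniton number}. That is a severe restriction: it excludes every map which is not weakly conformal, and every minimal surface in $S^3$ which is not totally geodesic. Criteria for it are given in \cite{APW}. For the remaining maps one has the method of J.~Dorfmeister, F.~Pedit and H.~Wu \cite{DPW}, which rests on an infinite-dimensional factorization that can rarely be carried out explicitly.

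We show that the formula of \cite{FSW} reaches these maps too, in the limit, provided that the unitary group is allowed to grow. The only obstruction is holonomy, and so there is none on a simply connected surface (Theorem \ref{thm:closure}). We also determine, for every map, the best rate of convergence (Theorem \ref{thm:rate}). These are our main results. They hold for pluriharmonic maps in any dimension, for which the theory of unitons is due to Y.~Ohnita and G.~Valli \cite{OV}. We therefore first extend the formula itself to higher dimensions (Theorem \ref{thm:formula}). That step adapts Segal's filtration, as used in \cite{FSW,SvWo}, and Guest's description of the Grassmannian model \cite{Gu}.

Several known ideas lie behind the main results. Any pluriharmonic map with an extended solution has an infinite-dimensional twistor lift \cite{DoEs}; we truncate such a lift. Nilpotent operators can converge to operators with non-zero spectrum \cite{He}; this explains why the truncation can succeed. The invariant $\si$ is modelled on Katz's invariant of an irregular singularity \cite[\S II.1]{De}. Theorem \ref{thm:closure} is in the spirit of Donaldson's approximation theorem for instantons \cite{Do}. Theorem \ref{thm:rate} is a non-linear analogue of the relation between the order of an entire function and its best polynomial approximations \cite{Va}.

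The results are stated in Section \ref{sec:results}. Section \ref{sec:finite} deals with finite uniton number, and Section \ref{sec:order} defines $\si$. In Section \ref{sec:build} we construct the approximations, and in Section \ref{sec:lower} we show that they cannot be bettered.

\section{Explicit formulae and their limits}\label{sec:results}

Throughout, $M$ is a connected complex manifold of dimension $m\geq1$. It carries a Hermitian metric, used only to measure tangent vectors. For a smooth map $\phi:M\to\U(n)$, split $A=A^\phi=\frac12\phi^{-1}\dd\phi$ into its $(1,0)$- and $(0,1)$-parts $A'$ and $A''$, and put
\[
A_\la=(1-\la^{-1})A'+(1-\la)A''\qquad(\la\in\C^*).
\]
The map is \emph{pluriharmonic} if $\bar\pa A'=\pa A''$; for $m=1$ this means harmonic. An \emph{extended solution} of $\phi$ is a smooth family $\Phi_\la:M\to\U(n)$, $\la\in S^1$, with $\Phi_\la^{-1}\dd\Phi_\la=A_\la$ and $\Phi_1=I$. We require it to be single-valued on $M$. The \emph{uniton number} of $\phi$ is the least degree of an extended solution polynomial in $\la$, and is infinite if there is none.

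Call an analytic subset \emph{thin} if it has codimension at least two. We write $\phi:M\dashrightarrow\U(n)$ for a map which is smooth off a thin set, and apply the above definitions there. For $m=1$, thin sets are empty.

\begin{thm}\label{thm:formula}
Let $(H_{i,j})$ be an array of\/ $\C^n$-valued meromorphic functions on $M$, with rows $i=0,\dots,r-1$ and finitely many columns, and let $\phi_0\in\U(n)$. For $i=0,\dots,r-1$, let $\al_{i+1}$ be the span of the vectors
\begin{equation}\label{alpha}
\sum_{s=|\beta|}^{i}C^i_s\,\pa^\beta H_{s-|\beta|,j}\qquad(\text{all } j,\ |\beta|\leq i).
\end{equation}

{\rm(i)} The product
\begin{equation}\label{product}
\phi=\phi_0(\pi_1-\pi_1^\perp)\cdots(\pi_r-\pi_r^\perp)
\end{equation}
defines a pluriharmonic map $M\dashrightarrow\U(n)$ of uniton number at most $r$.

{\rm(ii)} Every such map comes from an array with $r$ rows and $n$ columns. A finite uniton number is at most $n-1$.

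{\rm(iii)} If $M$ is compact and $H^1(M,\R)=0$, every pluriharmonic map $M\dashrightarrow\U(n)$ is of this form.
\end{thm}

\begin{notn}
Here $\beta$ is a multi-index and $\pa^\beta$ is taken in any holomorphic chart. We write $\pi_i$ for orthogonal projection onto $\al_i$, and $\pi_i^\perp=I-\pi_i$. As in \cite{FSW}, $C^i_0=I$ and
\[
C^i_s=\sum_{1\leq i_1<\dots<i_s\leq i}\pi_{i_s}^\perp\cdots\pi_{i_1}^\perp .
\]
The product is evaluated at generic points and extended by continuity. For $m=1$, Theorem \ref{thm:formula} is \cite[Theorem 1.1]{FSW}.
\end{notn}

We now measure how far $\phi$ is from being a direct summand of another map.

\begin{defn}
Let $K\subseteq M$ be compact. For maps $\phi$ into $\U(n)$ and $\psi$ into $\U(N)$, $N\geq n$, both smooth near $K$, set
\[
\delta_K(\psi,\phi)=\inf_\iota\,\sup_K\|A^\psi\iota-\iota A^\phi\|,
\]
where $\iota$ runs over the linear isometries $\C^n\to\C^N$ and the norm is the operator norm. Let $E_r(\phi,K)$ be the infimum of $\delta_K(\psi,\phi)$ over all $N$ and all $\psi:M\dashrightarrow\U(N)$ which are smooth near $K$ and given by \eqref{alpha}, \eqref{product} with $r$ rows.
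\end{defn}

Clearly $\delta_K(\chi,\phi)\leq\delta_K(\chi,\psi)+\delta_K(\psi,\phi)$. To interpret $\delta_K$, call $K$ \emph{regular} if it is a connected finite union of closed coordinate balls; every compact set lies in a regular one. For regular $K$, integrate the identity
\[
\dd(\psi\iota\phi^{-1})=2\psi(A^\psi\iota-\iota A^\phi)\phi^{-1}.
\]
It shows that $\delta_K(\psi,\phi)$ is comparable to the $C^1(K)$ distance from the first $n$ columns of $\psi$ to $\binom{\phi}{0}$, minimized over constant left and right translations of $\psi$. The constants depend only on $\phi$ and $K$.

\begin{thm}\label{thm:closure}
A smooth map $\phi:M\to\U(n)$ satisfies $E_r(\phi,K)\to0$ for every compact $K$ if and only if it is pluriharmonic and has an extended solution. When $H^1(M,\R)=0$, this holds for \emph{every} pluriharmonic map.

If $M$ is a domain in $\C$, or if $M$ is a domain in $\C^m$ and $K$ is convex, then $E_r(\phi,K)$ is unchanged on restricting the $H_{i,j}$ to be rational functions.
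\end{thm}

\begin{thm}\label{thm:rate}
Let $\phi:M\to\U(n)$ be a pluriharmonic map of infinite uniton number which has an extended solution. There is a rational number $\si\in(0,1]$, with denominator at most $n$, such that for each compact $K$ with non-empty interior there are $c,C>0$ with
\begin{equation}\label{rate}
c^r\,r^{-r/(2\si)}\leq E_r(\phi,K)\leq C^r\,r^{-r/(2\si)}\qquad\text{for all large } r.
\end{equation}
The upper bound is attained by maps into $\U(N)$ with $N\leq nr+C$, whose data are given by \eqref{data} below. We have $\si=1$ unless all values of $A'$ are nilpotent, in which case $\si<1$.
\end{thm}

Rational data on a plane domain define a harmonic map of the whole of $S^2$. Hence the two theorems have the following consequence.

\begin{cor}
Let $\phi$ be any harmonic map from a simply connected plane domain to $\U(n)$, and let $K$ be a compact subset of that domain. There are harmonic maps $\psi_r:S^2\to\U(N_r)$, of uniton number at most $r$, whose first $n$ columns differ from $\binom{\phi}{0}$ by at most $C^rr^{-r/2}$ in $C^1(K)$. \qed
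\end{cor}

\begin{exm}
(i) Take $M=\C^2$, $n=2$, $r=1$ and $H_{0,1}=(z_1,z_2)$. The resulting map is discontinuous at the origin, so thin sets cannot be avoided in Theorem \ref{thm:formula}.

(ii) Let $\phi$ be a harmonic map from a simply connected surface to $S^3=\mathrm{SU}(2)$. Then $A'$ is nilpotent exactly when $\phi$ is weakly conformal. If it is not, the rate is $r^{-r/2}$. If $\phi$ is a minimal surface which is not totally geodesic, it cannot have uniton number at most one. Thus $\si=\frac12$ and the rate is $r^{-r}$.
\end{exm}

\begin{rem}
The group has to grow. A map of finite uniton number into $\U(N)$ needs at most $N-1$ unitons, so by \eqref{rate} the error stays away from zero while $N$ is bounded. For the same reason, the value of $N$ in Theorem \ref{thm:rate} is asymptotically optimal up to the factor $n$. We do not determine that factor, nor the best constants $c$ and $C$.
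\end{rem}

\section{Extended solutions and finite uniton number}\label{sec:finite}

We use the theorem of Uhlenbeck \cite{Uhl} and Ohnita--Valli \cite{OV} that $\phi$ is pluriharmonic if and only if $\dd+A_\la$ is flat for all $\la\in\C^*$. Pluriharmonic maps are harmonic in each flat chart, and so are real analytic.

\begin{lem}\label{lem:holonomy}
If $H^1(M,\R)=0$, every pluriharmonic map $M\dashrightarrow\U(n)$ has an extended solution.
\end{lem}

\begin{proof}
Removing a thin set does not change the fundamental group. The holonomy representation $h_\la$ of $\dd+A_\la$ is holomorphic in $\la$ and trivial at $\la=1$. Suppose that it is not always trivial. Let $k\geq1$ be the least order of vanishing of $h_\la(\ell)-I$ at $\la=1$, over all loops $\ell$. The coefficient of $(\la-1)^k$ is then a non-zero homomorphism from the fundamental group to the additive group of matrices, which is impossible.
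\end{proof}

\noindent A. \emph{The Grassmannian model}
\medskip

Let $\HH=L^2(S^1,\C^n)=\HH_+\oplus\HH_-$, where $\HH_+$ is spanned by the powers $\la^k$ with $k\geq0$, and let $P_+$ be the projection onto $\HH_+$. We keep this notation when $\C^n$ is replaced by another space. By \cite[\S8.3]{PrSe}, $\Phi\mapsto W=\Phi\HH_+$ is a bijection from the unitary polynomial loops of degree at most $r$ with $\Phi_1=I$ to the subspaces with $\la W\subseteq W$ and $\la^r\HH_+\subseteq W\subseteq\HH_+$. We call a family of these holomorphic if $W/\la^r\HH_+$ is a holomorphic subbundle.

\begin{lem}[\cite{Seg,OV}]\label{lem:segal}
Under this bijection, extended solutions correspond to holomorphic families with $\la\pa W\subseteq W$. The coefficients of\/ $\Phi$ are linear functions of the orthogonal projection $\pi_W$.
\end{lem}

\begin{proof}
If $\Phi=\sum\la^aT_a$, the $(a,b)$ block of $\pi_W-\la\pi_W\la^{-1}$ is $T_aT_b^*$, and summing over $0\leq b\leq r$ gives $T_a$. The conditions on $W$ say that $\Phi^{-1}\bar\pa\Phi$ involves only powers $\geq0$ of $\la$, and $\Phi^{-1}\pa\Phi$ only powers $\geq-1$. Each is minus the adjoint of the other, and both vanish at $\la=1$. So the conditions say that $\Phi^{-1}\dd\Phi$ has the form $A_\la$.
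\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formula}(i), (ii)]
Put $\zeta=\la/(1-\la)$. Let $X_j$ be the polynomial in $\la$ of degree less than $r$ with $X_j\equiv\sum_s\zeta^sH_{s,j}$ modulo $\la^r$. Every such polynomial with meromorphic coefficients arises from exactly one column. Set
\begin{equation}\label{W}
W=\sum_{j,\beta}\C[\la]\,\la^{|\beta|}\pa^\beta X_j+\la^r\HH_+ .
\end{equation}
This is independent of the chart and satisfies $\la\pa W\subseteq W$ at generic points. It defines a meromorphic map to a Grassmannian, which is holomorphic off a thin set. There $W=\Phi\HH_+$ for an extended solution $\Phi$ of degree at most $r$.

At a generic point, put $\Phi^{[i]}=(\pi_1+\la\pi_1^\perp)\cdots(\pi_i+\la\pi_i^\perp)$. We claim that $\Phi^{[i]}\HH_+=W+\la^i\HH_+$. This is clear for $i=0$; suppose it holds for some $i<r$. Since $\pi+\la^{-1}\pi^\perp=I+\zeta^{-1}\pi^\perp$, we have $(\Phi^{[i]})^{-1}=\sum_s\zeta^{-s}C^i_s$. Hence \eqref{alpha} is the value at $\zeta=0$ of $(\Phi^{[i]})^{-1}\zeta^{|\beta|}\pa^\beta X_j$, and that value is zero if $|\beta|>i$. So $\al_{i+1}$ is the set of values at $\la=0$ of $(\Phi^{[i]})^{-1}W\subseteq\HH_+$. Therefore
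\[
W+\la^{i+1}\HH_+=W+\la\Phi^{[i]}\HH_+=\Phi^{[i]}(\al_{i+1}+\la\HH_+)=\Phi^{[i+1]}\HH_+ .
\]
Thus $\Phi=\Phi^{[r]}$, and putting $\la=-1$ gives (i).

Conversely, let $\Phi$ be an extended solution of degree at most $r$, and let $W=\Phi\HH_+$. Writing $W/\la^r\HH_+$ as a graph over a coordinate subspace gives meromorphic sections which span it generically. They extend across thin sets by Levi's theorem. Since $\dim W/\la W=n$, at most $n$ of them generate the generic fibre over $\C[\la]$. Taking these as the $X_j$, we recover $W$ from \eqref{W}.

For the bound $n-1$ we follow \cite{Seg}. The sum of all the fibres of $W$ is $\ga_0\HH_+$ for a unitary loop $\ga_0$. Replacing $W$ by $\ga_0^{-1}W$, we may take this sum to be $\HH_+$. At generic points let $Y_i=\{v\in\C^n:\la^iv\in W+\la^{i+1}\HH_+\}$. Then $Y_{i+1}$ contains $Y_i$ and $\pa Y_i$, and the fibres of $Y_0$ together span $\C^n$. If $Y_i=Y_{i+1}$, then $Y_i$ is constant, and so equals $\C^n$. Hence $Y_i=\C^n$ for $i\geq n-1$, which gives $\la^{n-1}\HH_+\subseteq W$.
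\end{proof}

\noindent B. \emph{Birkhoff factors}
\medskip

From now on we fix $p\in M$ and normalize the extended solution $\Phi$ of $\phi$ by $\Phi(p)=I$. It is then holomorphic in $\la\in\C^*$ and real analytic on $M$. We still write $W=\Phi\HH_+$.

\begin{lem}\label{lem:pole}
If the powers of $\la$ in $\Phi$ are bounded below on a non-empty open set, then $\phi$ has finite uniton number.
\end{lem}

\begin{proof}
By analyticity the bound holds on $M$. The function $\det\Phi$ has no zeros in $\C^*$, and is meromorphic at $0$ and, by reflection, at $\infty$. So it is a power of $\la$, and equals $1$ by continuity. Hence the powers in $\Phi^{-1}$ are also bounded below. As $\Phi^{-1}=\Phi^*$ on $S^1$, some $\la^k\Phi$ is a polynomial.
\end{proof}

We recall Birkhoff's theorem \cite[Theorem 8.1.2]{PrSe}. A smooth loop in $\mathrm{GL}(n,\C)$ can be written $g_-\la^\xi g_+$, where $\xi$ is an integer diagonal matrix, $g_-^{\pm1}$ involve only powers $\leq0$, and $g_+^{\pm1}$ only powers $\geq0$. The loops with $\xi=0$ form an open set, on which the factors with $g_-(\infty)=I$ are unique and vary smoothly. Part (ii) of the next lemma is the meromorphic frame of \cite{DPW,DoEs}.

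\begin{lem}\label{lem:birkhoff}
{\rm(i)} Near any point, $\Phi=\Xi b$ with smooth factors, where $b^{\pm1}$ involve only powers $\geq0$ and, for some $s\geq0$, $\Xi^{\pm1}$ involve only powers $\leq s$. The factor $\Xi$ is holomorphic in the point and in $\la\in\C^*$, and $\dd\Xi=\la^{-1}\Xi\eta$ with $\eta$ independent of $\la$.

{\rm(ii)} On the complement $\Omega\ni p$ of a proper analytic subset, we may take $s=0$ and $\Xi$ equal to
\[
\Psi=I+\la^{-1}\Psi_1+\la^{-2}\Psi_2+\cdots.
\]
The $\Psi_k$ are meromorphic on $M$ and locally have a common denominator. With $\Psi_0=I$, they satisfy $\dd\Psi_k=\Psi_{k-1}\dd\Psi_1$ and $\Psi_k(p)=0$ for $k\geq1$.
\end{lem}

\begin{proof}
(i) Write $\Phi=g_-\la^\xi g_+$ at the given point. Nearby, $(g_-\la^\xi)^{-1}\Phi=hb$, where $h$ and $b$ are Birkhoff factors with $h(\infty)=I$. Set $\Xi=g_-\la^\xi h=\Phi b^{-1}$. These two expressions continue $\Xi$ holomorphically to the two sides of $S^1$. The form $\Xi^{-1}\dd\Xi=h^{-1}\dd h$ involves only negative powers, and equals $bA_\la b^{-1}-\dd b\,b^{-1}$. So it is $\la^{-1}$ times a $(1,0)$-form.

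(ii) As $\det\Phi$ has winding number zero, $\xi=0$ exactly where $W\cap\HH_-=0$. Let $\Omega$ be this set. Locally it is the set where the linear map $R\mapsto P_+(\Xi R)$ is injective on polynomials of degree at most $s$. This map is given by a finite holomorphic matrix, so $M\setminus\Omega$ is analytic. On $\Omega$ we have $\Psi=\Xi R$, where $R$ is the matrix polynomial of degree at most $s$ with $P_+(\Xi R)=I$. By Cramer's rule $R$ is meromorphic. The recursion is the equation $\dd\Psi=\la^{-1}\Psi\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formula}(iii)]
(For smooth maps, compare \cite{OV}.) Apply Lemmas \ref{lem:holonomy} and \ref{lem:birkhoff} off the thin set, and extend the $\Psi_k$ meromorphically to $M$. By the recursion, their poles lie in the polar set of $\Psi_1$, which has finitely many components. Along each component their orders are bounded independently of $k$. Since $M$ is compact, all entries of all the $\Psi_k$ therefore lie in one finite-dimensional space of meromorphic functions. But the recursion shows that $\Psi_k$ vanishes to order at least $k$ at $p$. So $\Psi_k=0$ for large $k$, and Lemma \ref{lem:pole} applies.
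\end{proof}

\section{The order of a pluriharmonic map}\label{sec:order}

The invariant $\si$ is the order of growth of $\Phi$ at $\la=0$. From now on, $c$ and $C$ denote positive constants which may change from line to line. They may depend on $\phi$ and on the compact sets involved, but not on $r$ or on any approximating map.

\begin{prop}\label{prop:order}
Let $\phi:M\to\U(n)$ have an extended solution. There is a rational $\si\in[0,1]$, with denominator at most $n$, with the following properties.

{\rm(i)} On each compact set,
\begin{equation}\label{growth}
\|\Phi_\la^{\pm1}\|\leq\rho^{-C}\exp(C\rho^{-\si})\qquad(|\la|=\rho\leq\tfrac12).
\end{equation}

{\rm(ii)} If $\si>0$, each non-empty open set contains an arc $x:[0,1]\to M$ such that $T(t)=\Phi(x(0))^{-1}\Phi(x(t))=\sum_j\la^jT_j(t)$ satisfies
\begin{equation}\label{coefficient}
\max_{r<j\leq2r}\ \max_{0\leq t\leq1}\|T_{-j}(t)\|\geq c^rr^{-r/\si}\qquad\text{for all large } r.
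\end{equation}

{\rm(iii)} $\si=0$ if and only if $\phi$ has finite uniton number, and $\si=1$ if and only if some value of $A'$ is not nilpotent.
\end{prop}

\begin{proof}
\emph{Local definition.} Take real analytic coordinates $x_1,\dots,x_{2m}$. Extend $A_\la$, and with it $\Phi$, holomorphically to a polydisc $Q\subset\C^{2m}$. Let $\mathbb F$ be the field of fractions of the holomorphic functions on $Q$.

Fix $i$ and put $\nabla=\pa_i+A_\la(\pa_i)$, where $\pa_i=\pa/\pa x_i$. By the cyclic vector lemma \cite[Lemme II.1.3]{De}, $\mathbb F(\la)^n$ has a basis $v,\nabla v,\dots,\nabla^{n-1}v$. Write $\nabla^nv=\sum_{j=1}^n\beta_j\nabla^{n-j}v$. Let $\si_i\geq0$ be the least number such that each $\beta_j$ has a pole of order at most $j\si_i$ at $\la=0$. Its denominator is at most $n$.

Put $\la=\nu^{n!}$, and let $g$ be the matrix with columns $\la^{j\si_i}\nabla^jv$, $0\leq j<n$. Then
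\begin{equation}\label{shear}
\pa_i(\Phi g)=\la^{-\si_i}(\Phi g)B,
\end{equation}
where $B$ is the companion matrix with coefficients $\la^{j\si_i}\beta_j$. Thus $B$ is regular at $\nu=0$, and is not nilpotent there if $\si_i>0$. Set $\si=\max_i\si_i$.

The entries of $g^{\pm1}$ and $B$ are rational in $\nu$. Hence there are a proper analytic subset $Z\subset Q$ and an integer $a\geq0$ such that the following holds for each $i$ and each $x\notin Z$: the matrices $\nu^ag^{\pm1}$ and $B$ are holomorphic near $(x,0)$, and $B(x,0)$ is not nilpotent if $\si_i>0$.

\smallskip
\emph{The upper estimate.} Apply Gronwall's inequality to \eqref{shear} along chains of coordinate segments in the connected set $Q\setminus Z$. It bounds $\Phi(x)^{-1}\Phi(x')$ by the right-hand side of \eqref{growth}, for $x,x'$ in any compact subset of $Q\setminus Z$. (This is first obtained for small $\rho$; the remaining values form a compact set.) Each point of $Q$ is the centre of a small disc whose boundary misses $Z$, as do the boundaries of its nearby translates. By the maximum principle in $x$ and in $x'$, the bound holds on compact subsets of $Q$.

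\smallskip
\emph{The lower estimate.} Suppose that $\si=\si_i>0$. Choose a real point $x_0\notin Z$; such points are dense among the real points. Let $x(t)=x_0+\epsilon te_i$, where $e_i$ is the $i$th coordinate vector and $\epsilon$ is small, and allow complex $t$ with $|t|\leq2$. With $w=\si n!$, the matrix $Y(t)=g(x_0)^{-1}T(t)g(x(t))$ solves
\[
\dot Y=\epsilon\nu^{-w}YB,\qquad Y(0)=I,
\]
on some punctured disc $0<|\nu|\leq\nu_0<1$. Let $f_k(t)$ be the coefficient of $\nu^{-wk}$ in $Y$.

On the circle $|\nu|=\nu_0k^{-1/w}$ we have $\|Y\|\leq e^{Ck}$. So $\|k^kf_k\|\leq C^k$ for $|t|\leq2$. On the other hand, Picard iteration gives
\[
f_k(t)=\bigl(\epsilon B(x_0,0)\bigr)^k\,t^k/k!+O(t^{k+1}).
\]
As $B(x_0,0)$ has positive spectral radius, $\max_{|t|=1}\|k^kf_k\|\geq c^k$. Apply the two-constants theorem to the subharmonic function $\log\|k^kf_k\|$ on the disc $|t|<2$ slit along $[0,1]$. The harmonic measure of the slit is bounded below on $|t|=1$, so
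\[
\max_{0\leq t\leq1}\|f_k(t)\|\geq c^kk^{-k}.
\]

Let $k$ be the least integer with $\si k\geq r+2a+1$, and compute $f_k$ by Cauchy's formula on $|\nu|=\nu_0$. The terms $\la^{-j}T_{-j}$ with $j\leq r$ contribute nothing. Therefore
\[
c^rr^{-r/\si}\leq\sum_{j>r}C^j\max_{0\leq t\leq1}\|T_{-j}(t)\|.
\]
The upper estimate with $\rho=j^{-1/\si}$ gives $\|T_{-j}\|\leq C^jj^{-j/\si}$. So the terms with $j>2r$ sum to at most $C^rr^{-2r/\si}$, and \eqref{coefficient} follows.

\smallskip
\emph{Conclusion.} If the upper estimate held along our arc with an exponent $0<\si'<\si$, it would give $\|T_{-j}\|\leq C^jj^{-j/\si'}$, contradicting \eqref{coefficient}. So $\si$ is the least non-negative exponent for which the upper estimate holds on any given open set of real points. Hence it is the same for all charts, and (i) and (ii) follow. Gronwall's inequality for $A_\la$ itself gives $\si\leq1$.

If $\si=0$, Lemma \ref{lem:pole} shows that the uniton number is finite. If $\si>0$, (ii) shows that it is not.

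If some value $A'(\pa_i)$ is not nilpotent, the proof of the lower estimate applies with $g=I$ and exponent $1$, so $\si=1$. If all values are nilpotent, choose $g_0\in\mathrm{GL}(n,\mathbb F)$ making $A'(\pa_i)$ strictly upper triangular, and take $g=g_0\diag(\la^{j/n})$. Then \eqref{shear} holds with exponent $1-1/n$ and $B$ regular at $\nu=0$. The proof of the upper estimate gives $\si\leq1-1/n$.
\end{proof}

\section{Building the approximations}\label{sec:build}

\noindent A. \emph{The construction}
\medskip

Let $\phi$ have an extended solution and let $\si>0$. Let $K\ni p$ be a regular compact set. Cover it by finitely many open sets, each relatively compact in the domain of a factorization $\Phi=\Xi b$, and choose $s$ to serve for all of them. Take integers
\[
L\geq2,\qquad D\geq L+s,\qquad\text{and put}\quad\rho=L^{-1/\si}\leq\tfrac12 .
\]
We need two loop variables. We write $\mu$ for the variable in $W$, $\Phi$, $\Xi$ and $\Psi$, unless another is shown, and keep $\la$ for the map to be constructed.

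Let $\OO_D$ be the space of holomorphic maps $f=\sum_{j\leq D}f_j\mu^j$ from $\C^*$ to $\C^n$, with norm $\|f\|_\rho^2=\sum\rho^{2j}|f_j|^2$. Let $V\subset\OO_D$ be the subspace with $|j|\leq D$, of dimension $N=n(2D+1)$. Let $P:\OO_D\to V$ be truncation. Define
\[
\wh U_k=\mu^kW\cap\OO_D,\qquad U_k=P\wh U_k\qquad(-L<k\leq L).
\]
Put $U_k=0$ for $k>L$ and $U_k=V$ for $k\leq-L$.

\begin{lem}\label{lem:lift}
Let $-L<k\leq L$. Near $K$, the spaces $\wh U_k$ and $U_k$ form holomorphic bundles of finite rank, and $P:\wh U_k\to U_k$ has the inverse
\begin{equation}\label{lift}
f\mapsto\wh f=\mu^k\Xi\,P_+(\mu^{-k}\Xi^{-1}f).
\end{equation}
On $\Omega$, the bundle $U_k$ is spanned by the columns of $P(\mu^j\Psi)$, $k\leq j\leq D$.
\end{lem}

\begin{proof}
We have $W=\Xi\HH_+$. Consider the operator which sends $h\in\HH_+$ to the part of $\mu^k\Xi h$ with powers $>D$. It depends holomorphically on the point. It is onto, because $\mu^k\Xi\HH_-$ involves only powers $\leq D$. So its kernels form a holomorphic bundle. They consist of polynomials of degree at most $D+s-k$, and $\mu^k\Xi$ carries them onto $\wh U_k$.

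If $\wh f\in\wh U_k$, then $\mu^{-k}\Xi^{-1}\wh f\in\HH_+$, while $\mu^{-k}\Xi^{-1}(\wh f-P\wh f)$ involves only negative powers. This gives \eqref{lift}. For the last statement take $\Xi=\Psi$ and $s=0$.
\end{proof}

Thus the $U_k$ extend holomorphically off a thin set which misses $K$. Since $\mu W\subseteq W$ and $\mu\pa W\subseteq W$, the bundle $U_{k-1}$ contains $U_k$ and $\pa U_k$. Hence the closed subspace
\[
\WW=\bigoplus_k\la^{-k}U_k\subseteq L^2(S^1,V)
\]
is invariant under $\la$ and $\la\pa$, and $\la^L\HH_+\subseteq\WW\subseteq\la^{-L}\HH_+$. Define $\ga(\la):V\to\C^N$ by
\begin{equation}\label{gamma}
\ga(\la)f=\bigl(f(\la),\ \rho^{-D}f_{-D},\ \dots,\ \rho^{D-1}f_{D-1}\bigr).
\end{equation}
Both $\ga$ and $\ga^{-1}$ are Laurent polynomials, so $\ga\HH_+=\ga_0\HH_+$ for a unitary Laurent polynomial loop $\ga_0$ with $\ga_0(1)=I$. Lemma \ref{lem:segal} applies to $\la^L\ga_0^{-1}\ga\WW$ with $r=2L$. Consequently $\ga\WW=\wt\Phi\HH_+$, where $\wt\Phi$ is a Laurent polynomial extended solution of a map
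\[
\psi:M\dashrightarrow\U(N)
\]
which has uniton number at most $2L$ and is smooth near $K$.

Its data are explicit. Put $\kappa(j)=\max\{-L,\min\{j,L\}\}$, and $\Psi_k=0$ for $k<0$. Then $\ga\WW$ is generated by the columns of the block matrices
\begin{equation}\label{data}
\la^{-\kappa(j)}
\begin{pmatrix}
\sum_{i=-D}^{j}\la^i\,\Psi_{j-i}\\[1ex]
\bigl(\rho^i\,\Psi_{j-i}\bigr)_{-D\leq i<D}
\end{pmatrix}
\qquad(-D\leq j\leq D).
\end{equation}
After multiplication by $\la^{L+D}$, these columns may be used as the $X_j$ in \eqref{W}, with any sufficiently large number of rows. Multiplication by $\la^L\ga_0^{-1}$ instead gives an array with $2L$ rows.

\begin{rem}
The idea is clearest when $K\subset\Omega$ and $D=L$. Up to a constant unitary loop, $\ga\WW$ is then $\bigl(\sum_k\la^{-k}J^k\otimes\Psi_k\bigr)\HH_+$. Here $J$ is the matrix of $f\mapsto P(\mu^{-1}f)$, for scalar $f$, in the coordinates $\ga(1)$. It is nilpotent, yet its first row and column are within $\rho^{L-1}$ of $(1,0,\dots,0)$. Taking $D>L$ allows us to cross the poles of $\Psi$.
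\end{rem}

\begin{prop}\label{prop:upper}
We have $\delta_K(\psi,\phi)\leq C^L\rho^L$, with $C$ independent of $L$ and $D$.
\end{prop}

\noindent B. \emph{Calculations}
\medskip

We prove Proposition \ref{prop:upper}. Call a quantity \emph{moderate} if it is at most $C^L$ on $K$. Write $x\approx y$ if $\|x-y\|\leq C^L\rho^L$ on $K$; for expressions linear in a vector, this refers to unit vectors. The relation survives multiplication by moderate factors. Forms are evaluated on real unit tangent vectors.

The number $\rho^{-1}$ is moderate. By \eqref{growth}, so are $\Phi^{\pm1}$ on the circle $|\mu|=\rho$. So too are $\Xi^{\pm1}$ and $\dd\Xi$, since $b^{\pm1}$ are bounded on the unit disc.

For a finite sum $F=\sum_k\la^{-k}F_k$ with $F_k\in\OO_D$, put
\[
\|F\|_\rho^2=\sum_k\|F_k\|_\rho^2,\qquad \ev F=\sum_k\la^{-k}F_k(\la)\in\HH .
\]
Let $c_k(F)$ be the constant term of $\mu^{-k}\Phi^{-1}F_k$. Then $q(F)=\sum_kc_k(F)$ is the constant term of $\Phi(\la)^{-1}\ev F$, so $|q(F)|\leq\|\ev F\|$. Cauchy's formula on $|\mu|=\rho$ and the Cauchy--Schwarz inequality give
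\begin{gather}
|c_k(F)|\leq C^L\rho^{-k}\|F_k\|_\rho,\qquad
\sum_{k\leq-L}|c_k(F)|\leq C^L\rho^L\|F\|_\rho,\label{ck}\\
\|\ev F-\ev PF\|\leq\rho^D\|F\|_\rho.\label{tail}
\end{gather}

Give $L^2(S^1,V)$ the inner product pulled back by $\ga$, with norm $\|F\|$. The maps $\ev$ and $q$ extend continuously to this space. By \eqref{gamma},
\begin{equation}\label{norm}
\bigl|\langle F,F'\rangle-\langle\ev F,\ev F'\rangle\bigr|\leq\|F\|_\rho\|F'\|_\rho,
\qquad\|F\|_\rho\leq2\|F\|.
\end{equation}
For the second inequality, note that when $|\la|=1$,
\[
|\rho^Df_D|\leq\rho^D|f(\la)|+\sum_{j<D}\rho^{D-j}|\rho^jf_j|\leq|\ga(\la)f|.
\]
Write $\wt A=A^\psi$. The operator $G=\ga^{-1}\wt\Phi$ is unitary from $L^2(S^1,\C^N)$ to $L^2(S^1,V)$. It commutes with $\la$, maps $\HH_+$ onto $\WW$, and satisfies $\dd G=G\wt A_\la$.

\smallskip
\emph{Step 1: $q\approx0$ on $\la\WW$.}
Let $F\in\WW$ be a finite sum. Define $\wh F$ by lifting $F_k$ by \eqref{lift} for $-L<k\leq L$, and leaving the other terms unchanged. Then $P\wh F=F$ and $\|\wh F\|_\rho\leq C^L\|F\|$. By \eqref{tail}, $q(\la F)\approx q(\la\wh F)$. For $k\geq-L$ the coefficient of $\la^{-k}$ in $\la\wh F$ lies in $\mu^{k+1}W$, so $c_k(\la\wh F)=0$. The other terms are estimated by \eqref{ck}. Finite sums are dense, so the claim follows.

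\smallskip
\emph{Step 2: an approximate copy of\/ $\Phi$ in $\WW$.}
On each set of our cover, the columns of
\[
\la^{-L}\,P\bigl(\mu^L\Xi(\mu)\bigr)\,b(\la)
\]
lie in $\WW$. Without $P$, evaluation would give exactly $\Phi(\la)$. Moreover $\|\mu^L\Xi\|_\rho\approx0$ and $\|\mu^L\dd\Xi\|_\rho\approx0$. Patch these matrices with a fixed partition of unity. Using \eqref{tail}, we get a smooth map $S:\C^n\to\WW$ near $K$ with
\[
\ev S\approx\Phi(\la),\quad\ev\dd S\approx\dd\Phi(\la),\quad\|S\|_\rho\approx0,\quad\|\dd S\|_\rho\approx0 .
\]
By \eqref{norm},
\begin{equation}\label{S}
S^*F\approx q(F),\qquad S^*S\approx I,\qquad\dd S\approx SA_\la .
\end{equation}
Write $y=G^{-1}S=u+\la y_1+\cdots$, where $u:\C^n\to\C^N$. Then $G(y-u)$ is the projection of $S$ onto $\la\WW$. Step 1 and \eqref{S} give
\begin{equation}\label{u}
y\approx u,\qquad u^*u\approx I,\qquad q(Gh)\approx u^*h(0)\quad(h\in\HH_+).
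\end{equation}

\smallskip
\emph{Step 3: $\wt A$ is moderate and $u^*\wt A'\approx A'u^*$.}
Let $x\in\C^N$ be a constant unit vector and $F=Gx$. Then $\la\pa F\equiv-G\wt A'x$ modulo $\la\WW$. We compute this class in a second way.

Put $c_k=c_k(\wh F)$. For $-L<k\leq L$ we have $\wh F_k=\mu^k\Phi h$ with $h\in\HH_+$ and $h(0)=c_k$. Now $\pa\Phi=(1-\mu^{-1})\Phi A'$, and $\Phi\equiv\Xi b(0)$ modulo $\mu W$. Hence
\[
\pa\wh F_k+\mu^{k-1}\Xi\,b(0)A'c_k\in\mu^kW\cap\OO_D=\wh U_k .
\]
For $k\leq-L$ we have $\pa F_k\in V=U_k$. Therefore
\[
G\wt A'x\equiv P\Theta\pmod{\la\WW},\qquad
\Theta=\sum_{-L<k\leq L}\la^{1-k}\mu^{k-1}\,\Xi(\mu)\,b(0)A'c_k .
\]
In other words, $P\Theta=Gh_1$ with $h_1\in\HH_+$ and $h_1(0)=\wt A'x$.

By \eqref{ck}, $\|\Theta\|_\rho$ is moderate. Also $\ev\Theta=\Xi(\la)b(0)A'\sum_{k>-L}c_k$, and by \eqref{ck}, \eqref{tail} and \eqref{u},
\[
\sum_{k>-L}c_k\approx q(\wh F)\approx q(F)\approx u^*x .
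\]
By \eqref{tail} and \eqref{norm}, $\|P\Theta\|$ is then moderate, and so is $|\wt A'x|\leq\|P\Theta\|$. Finally, the constant term of $\Phi^{-1}\Xi b(0)=b^{-1}b(0)$ is $I$. So \eqref{u} gives
\[
u^*\wt A'x\approx q(P\Theta)\approx q(\Theta)=A'\sum_{k>-L}c_k\approx A'u^*x .
\]

\smallskip
\emph{Step 4: conclusion.}
By \eqref{S}, $\dd y+\wt A_\la y-yA_\la\approx0$. The coefficient of $\la^{-1}$ gives $\wt A'u\approx uA'$. The adjoint of Step 3 gives $\wt A''u\approx uA''$. Thus $\wt Au\approx uA$. The constant coefficient reads
\[
\dd u+(\wt Au-uA)-(\wt A'y_1-y_1A')\approx0 .
\]
Since $y_1\approx0$, we get $\dd u\approx0$. As $K$ is regular, $u\approx u(p)$. Let $\iota$ be an isometry in the polar decomposition of $u(p)$. Then $\iota\approx u$ by \eqref{u}. Since $\wt A$ is moderate, $\wt A\iota\approx\iota A$. This proves Proposition \ref{prop:upper}. \qed

\bigskip
\noindent C. \emph{Rational data}
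\medskip

We cannot simply approximate the data by rational functions, since the ranks of the spans could jump. We first make these ranks maximal, using the fact that the data are free.

\begin{lem}\label{lem:runge}
Let $M$ be a domain in $\C^m$ and let $K\subset M$ be compact, and convex if $m>1$. Let $\psi:M\dashrightarrow\U(N)$ have uniton number at most $r$ and be smooth near $K$. Then there are maps $\chi$, smooth near $K$ and given by rational data with $r$ rows, for which $\delta_K(\chi,\psi)$ is arbitrarily small.
\end{lem}

\begin{proof}
We may take $r\geq1$. Work modulo $\la^r$, and let $W$ correspond to $\psi$ as in Lemma \ref{lem:segal}. It is holomorphic near $K$, since an extended solution continues across a thin set wherever the map is smooth. By Cartan's Theorem A, $W$ is spanned at each point near $K$ by finitely many holomorphic sections $X_j$.

The vector of monomials $(z^\al)_{|\al|<r}$ has everywhere linearly independent derivatives of orders less than $r$. Let $w_j$ be copies of this vector in mutually orthogonal new coordinate spaces. For $t>0$, let $W(X,t)$ be given by \eqref{W} with data $X_j\oplus tw_j$. Whatever the holomorphic data $X=(X_j)$, the vectors
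\[
\la^{a+|\beta|}\pa^\beta(X_j\oplus tw_j)\qquad(a\geq0,\ a+|\beta|<r)
\]
form a basis of $W(X,t)$ at every point, as their second components show. So $W(X,t)$ varies continuously in $C^1(K)$ when $X$ varies uniformly near $K$.

For our chosen $X$, the first projection maps $W(X,1)$ onto $W$, with kernel a subbundle $W''$. A smooth splitting shows that $W(X,t)=\diag(I,tI)\,W(X,1)$ tends to $W\oplus W''$ in $C^1(K)$ as $t\to0$. The limit corresponds to a direct sum of $\psi$ with another map. Choose $t$ small, and then approximate the $X_j$ near $K$ by rational data, using the theorem of Runge or of Oka--Weil. By the last statement of Lemma \ref{lem:segal}, the resulting maps have the required property.
\end{proof}

\section{Optimality and proofs of the main theorems}\label{sec:lower}

The exponent in \eqref{rate} is half of that in \eqref{coefficient}. The reason is that leaving the subspace $\iota(\C^n)$ and returning to it costs two factors of the error.

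\begin{prop}\label{prop:lower}
If $\si>0$ and $K$ has non-empty interior, then $E_r(\phi,K)\geq c^rr^{-r/(2\si)}$ for all large $r$.
\end{prop}

\begin{proof}
Let $\psi$ have uniton number at most $r$ and be smooth near $K$. Let $\iota$ be an isometry, and put $\wt A=A^\psi$, $\wh A=\iota^*\wt A\iota$ and $\delta=\sup_K\|\wt A\iota-\iota A\|$. Then $\|\wh A-A\|\leq\delta$.

Choose an arc in $K$ as in Proposition \ref{prop:order}(ii), and pull all forms back to it. Then $\dot T=TA_\la$ and $T(0)=I$. Define $\wt T$ and $\wh T$ in the same way from $\wt A_\la$ and $\wh A_\la$. Only the powers $\la^j$ with $|j|\leq r$ occur in $\wt T$.

First let $|\la|=1$, so that all three matrices are unitary. Put
\[
R=\wt A_\la\iota-\iota\wh A_\la=(I-\iota\iota^*)(\wt A_\la\iota-\iota A_\la).
\]
Then $\|R\|\leq C\delta$ and $\iota^*R=0$. The derivative of $\wh T\iota^*\wt T^{-1}$ is $\wh TR^*\wt T^{-1}$, so $\|\iota^*\wt T-\wh T\iota^*\|\leq C\delta$. The derivative of $\iota^*\wt T\iota\wh T^{-1}$ is
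\[
\iota^*\wt TR\,\wh T^{-1}=(\iota^*\wt T-\wh T\iota^*)R\,\wh T^{-1},
\]
so $\|\iota^*\wt T\iota-\wh T\|\leq C\delta^2$. Taking Fourier coefficients,
\begin{equation}\label{square}
\|\wh T_{-j}\|\leq C\delta^2\qquad(j>r).
\end{equation}

Next let $|\la|=r^{-1/\si}$. The matrix $Y=\wh TT^{-1}$ solves $\dot Y=Y\,T(\wh A_\la-A_\la)T^{-1}$. By \eqref{growth}, the coefficient has norm at most $C_1^r\delta$ for some constant $C_1$. If $\delta\geq C_1^{-r}$ there is nothing to prove. Otherwise Gronwall's inequality gives $\|\wh T-T\|\leq C^r\delta$. Cauchy's formula on this circle gives
\[
\|\wh T_{-j}-T_{-j}\|\leq C^r\delta\,r^{-r/\si}\qquad(j>r).
\]
Together with \eqref{coefficient} and \eqref{square}, this yields
\[
c^rr^{-r/\si}\leq C\delta^2+C^r\delta\,r^{-r/\si}.
\]
One of the two terms on the right is at least half the left-hand side. In either case $\delta$ satisfies the required bound, with a smaller $c$.
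\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
Take $\si$ from Proposition \ref{prop:order}. The lower bound is Proposition \ref{prop:lower}. For the upper bound, enlarge $K$ to a regular set containing $p$. Apply Proposition \ref{prop:upper} with $L=\lfloor r/2\rfloor$ and $D=L+s$. Then $N\leq nr+n(2s+1)$ and $\rho^L\leq C^rr^{-r/(2\si)}$. By Theorem \ref{thm:formula}(ii), $\psi$ is given by an array with $r$ rows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:closure}]
If $\phi$ has an extended solution, then $E_r(\phi,K)\to0$ by Theorem \ref{thm:formula}(ii) or Theorem \ref{thm:rate}, according as its uniton number is finite or not.

Conversely, suppose that $E_r(\phi,K)\to0$ for all $K$. Let $K$ contain a given closed path, and let $|\la|=1$. Define $T$, $\wt T$ and $\delta$ along this path as in the proof of Proposition \ref{prop:lower}. The derivative of $\wt T\iota T^{-1}$ has norm at most $C\delta$. At the end of the path $\wt T=I$, because $\psi$ has a single-valued extended solution. So $\|T-I\|\leq C\delta$ there, and $\delta$ can be made arbitrarily small. Thus $\dd+A_\la$ has trivial holonomy for all $\la\in S^1$. It follows that $\phi$ has an extended solution and is pluriharmonic.

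The remaining statements are Lemmas \ref{lem:holonomy} and \ref{lem:runge}, the latter combined with the triangle inequality for $\delta_K$.
\end{proof}

\end{document}
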